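\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A closed-form example of non-uniqueness for reflected rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gassiat proved that a reflected differential equation may have several solutions when the state and the driving signal both have dimension at least two and the signal is only of finite $p$-variation, $p>2$. We give a short proof by writing down two solutions of a linear equation in a half-plane, driven by the path $3\sqrt t\cos(\pi/t)$. One is a function of the signal and its running maximum, and the other is the same function of the signal and its running minimum. Since the signal is scalar, this also disproves Gassiat's conjecture that uniqueness holds for one-dimensional signals. For another scalar signal, the same equation has a continuum of solutions.
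\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$ be a closed smooth domain with inner unit normal $n$, and let $X$ be a signal with values in $\R^m$. We are interested in the reflected equation
\begin{equation}\label{eq:general}
dY_t=f(Y_t)\,dX_t+d\kappa_t,\qquad Y_0=y_0,
\end{equation}
in which $Y$ has to remain in $D$, and $\kappa$ is a path of bounded variation with $d\kappa_t=1_{\{Y_t\in\partial D\}}\,n(Y_t)\,|d\kappa_t|$.
\smallskip

When $X$ is a Brownian motion, well-posedness goes back to \cite{Sko61,Tan79,LS84,Sai87}. When $X$ is a $p$-rough path in the sense of Lyons \cite{Lyo98}, Aida \cite{Aida15} constructed solutions for $p<3$. Uniqueness was proved in orthants for $p<2$ by Falkowski and S\l{}omi\'nski \cite{FS15}, and on the half-line for $p<3$ by Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT19}; see \cite{ALP21} for signals with jumps. Following Gassiat \cite{Gas21}, we give a name to the general uniqueness statement.

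\medskip\noindent
\textbf{Assertion (A)}$_{d,m,p}$. Equation \eqref{eq:general} never has two distinct solutions on $[0,1]$, whatever the smooth domain $D\subset\R^d$, the $p$-rough path $X$ over $\R^m$, the coefficient $f\in C^\infty(\R^d,L(\R^m,\R^d))$ and the starting point $y_0$.
\medskip

The main theorem of \cite{Gas21} is that this fails for $d\geq2$, $m\geq2$ and $p>2$. Remark 2.7\,(3) of that paper conjectures that it holds for $m=1$, a case which to our knowledge has remained open. We give a simpler proof of the theorem, which covers $m=1$ as well.

\begin{theorem}\label{thm:main}
Assertion {\rm\textbf{(A)}}$_{d,m,p}$ fails whenever $d\geq2$, $m\geq1$ and $p>2$.
\end{theorem}

Gassiat's counterexample is driven by a rough scalar path together with an increasing one. Its solutions are assembled from infinitely many three-step cycles accumulating at time $0$. One has to make an infinite product vanish while keeping the increasing path of finite variation, and then to extend the solutions to time $0$. Our counterexample has no second signal, and its two solutions are given on all of $[0,1]$ by a single formula. They are verified by one differentiation and one elementary inequality, with no induction or passage to the limit.
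\smallskip

We take from \cite{Gas21} the linear vector field, the use of Duhamel's formula, and the idea of accumulating small hyperbolic arcs of size $k^{-1/2}$. Expressing a reflection term through a running extremum is Skorokhod's idea \cite{Sko61}, and it is also used in \cite[Remark 3.4]{Gas21}. What is new is to start at a point where the vector field is nonzero and tangent to the boundary. There, \emph{either} of the two running extrema can produce the reflection.
\smallskip

Section 2 describes the example and states the results. All proofs are in Section 3.

\section{Main results}

Let $(e_1,e_2)$ be the standard basis of $\R^2$, and set
\[
D=\{(x,y)\in\R^2:\ x\leq1\},\qquad A=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Given a continuous path $\lambda:[0,1]\to\R$, we study
\begin{equation}\label{eq:main}
dZ_t=AZ_t\,d\lambda_t-e_1\,dK_t,\qquad Z_0=e_1,\qquad Z_t\in D,\qquad dK=1_{\{Z\in\partial D\}}|dK|.
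\end{equation}
The meaning of this equation is specified in subsection \ref{sec:prel}.

\begin{theorem}\label{thm:two}
Let $\lambda_0=0$ and $\lambda_t=3\sqrt t\cos(\pi/t)$ for $0<t\leq1$, and put
\[
\sigma^+_t=\max_{[0,t]}\lambda,\qquad \sigma^-_t=\min_{[0,t]}\lambda.
\]
Then $\lambda$ has finite $p$-variation for every $p>2$, and for each choice of sign the pair
\begin{equation}\label{eq:formula}
Z^\pm_t=e^{(\lambda_t-\sigma^\pm_t)A}\begin{pmatrix}1\\ \sigma^\pm_t\end{pmatrix},\qquad K^\pm_t=\frac12\,(\sigma^\pm_t)^2
\end{equation}
solves \eqref{eq:main}. Moreover $Z^+_t\neq Z^-_t$ for all $t>0$.
\end{theorem}

The picture behind \eqref{eq:formula} is as follows. When $\lambda$ reaches a new maximum, $Z^+$ slides up the boundary. When $\lambda$ falls back from a maximum $a\in(0,1)$, $Z^+$ enters $D$ along the hyperbola through $(1,a)$. This hyperbola meets the boundary again at $(1,-a)$, but only once $\lambda$ has dropped by
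\[
2\tanh^{-1}(a)=2a+\tfrac23a^3+\cdots.
\]
So $\lambda$ can go slightly below $-a$ without $Z^+$ ever touching the lower half of the boundary. In the same way, $Z^-$ may never touch the upper half. Both are therefore solutions if the successive amplitudes $r_k$ of $\lambda$ differ by at most a small multiple of $r_k^3$. This allows $r_k$ to decay like $k^{-1/2}$, which gives finite $p$-variation precisely for $p>2$.
\smallskip

Theorem \ref{thm:two} is all that we need for Theorem \ref{thm:main}. The example in \cite[Theorem 2.1]{Gas21} has the further feature that uncountably many solutions separate at time $0$, and this also happens for \eqref{eq:main}.

\begin{theorem}\label{thm:many}
There is a continuous path $\lambda$, of finite $p$-variation for every $p>2$, for which \eqref{eq:main} has a continuum of solutions, any two of which differ at all positive times.
\end{theorem}

\begin{remark}
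It is observed in \cite[Remark 2.7\,(3)]{Gas21} that a scalar signal gives uniqueness if the vector field is nowhere tangent to the boundary. In \eqref{eq:main}, tangency occurs at just one point, namely $e_1$. The linear growth of the vector field plays no role: our solutions are bounded, so it can be cut off far from the origin.
\end{remark}

\begin{remark}
We do not treat the case $p=2$. Nor do we revisit the further results which \cite{Gas21} obtains for its own equation, on moduli of continuity and on fractional Brownian signals.
\end{remark}

\section{Proofs of the main results}

\subsection{Preliminaries}\label{sec:prel}

\subsubsection{Notation}
Increments are written $h_{s,t}=h_t-h_s$, and $J_k=[\frac1{k+1},\frac1k]$ for $k\geq1$. We will use that
\[
e^{vA}=\begin{pmatrix}\cosh v&\sinh v\\ \sinh v&\cosh v\end{pmatrix},\qquad v\in\R.
\]

\subsubsection{Definition of solutions}
A solution on an interval is a continuous pair $(Z,K)$ such that $Z$ takes values in $D$, $K$ is nondecreasing, $dK$ is carried by $\{Z\in\partial D\}$, and Duhamel's formula
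\begin{equation}\label{eq:duhamel}
e^{-\lambda_tA}Z_t=e^{-\lambda_sA}Z_s-\int_s^te^{-\lambda_uA}e_1\,dK_u
\end{equation}
holds for all $s\leq t$ in the interval. A solution of \eqref{eq:main} is a solution on $[0,1]$ with $(Z_0,K_0)=(e_1,0)$. On intervals where $\lambda$ is Lipschitz, \eqref{eq:duhamel} is equivalent to the differential equation in the Stieltjes sense, by the product rule. In subsection \ref{sec:rough} we check that it implies the equation in the sense of rough integration.

\subsubsection{A bound on the $p$-variation}

\begin{lemma}\label{lem:pvar}
Suppose that for each $k\geq1$, the oscillation of $\lambda$ on $[0,\frac1k]$ and its total variation on $J_k$ are at most $Ck^{-1/2}$. Then $\lambda$ has finite $p$-variation for every $p>2$.
\end{lemma}

\begin{proof}
Given a partition of $[0,1]$, consider its intervals $[s,t]$ with $\frac1{k+1}<t\leq\frac1k$. They lie in $[0,\frac1k]$, and all but at most one lie in $J_k$. They therefore contribute at most $2C^pk^{-p/2}$ to $\sum|\lambda_{s,t}|^p$, and this is summable in $k$.
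\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

Both $\sqrt t$ and $\cos(\pi/t)$ are monotone on $J_k$, so Lemma \ref{lem:pvar} applies with $C=9$. Fix a sign, and drop it from the notation. Clearly $(Z_0,K_0)=(e_1,0)$.

\smallskip\noindent
\emph{Step 1: the equation.} The path $\sigma$ is continuous and monotone, and it starts from $0$. Thus $K$ is nondecreasing and $dK=\sigma\,d\sigma$. This measure is carried by $\{\lambda=\sigma\}$, and on that set $Z=(1,\sigma)\in\partial D$. Define $g(v)=e^{-vA}(e_1+ve_2)$, so that $e^{-\lambda_tA}Z_t=g(\sigma_t)$. Since $A$ exchanges $e_1$ and $e_2$,
\[
g'(v)=-v\,e^{-vA}e_1 .
\]
By the chain rule,
\[
d\,g(\sigma_u)=-e^{-\sigma_uA}e_1\,dK_u=-e^{-\lambda_uA}e_1\,dK_u,
\]
which is \eqref{eq:duhamel}.

\smallskip\noindent
\emph{Step 2: the constraint.} Fix $t\in(0,1]$, and let $a=3/\sqrt{2+1/t}$ and $\delta=|\sigma_t-\lambda_t|$. We have $\lambda_{1/k}=3(-1)^k/\sqrt k$, and $[1/t,2+1/t]$ contains an integer $k$ of each parity. Hence $|\sigma_t|\geq a$. On the other hand $|\lambda|\leq3\sqrt t$ on $[0,t]$, and $a^2/3=3t/(1+2t)\geq t$, so that
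\[
\delta/2\leq3\sqrt t=a\sqrt{1+2t}\leq a(1+t)\leq a+a^3/3 .
\]
Now $\tanh(a+a^3/3)\leq a$: this is trivial if $a\geq1$, and follows from the power series of $\tanh^{-1}$ if $a<1$. We conclude that $\tanh(\delta/2)\leq|\sigma_t|$. As $\sigma_t(\lambda_t-\sigma_t)\leq0$, this gives
\[
Z_t\cdot e_1=\cosh\delta-|\sigma_t|\sinh\delta\leq\cosh\delta-\tanh(\delta/2)\sinh\delta=1 .
\]

\smallskip\noindent
\emph{Step 3: the solutions differ.} The map $g$ is injective, because $g'(v)\cdot e_2=v\sinh v>0$ for $v\neq0$. For $t>0$ we have $\sigma^-_t<0<\sigma^+_t$, and so $Z^+_t\neq Z^-_t$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:rough}

It remains to make the routine translation into the language of rough paths. Fix $p>2$, and let $N=\lfloor p\rfloor$ and $\theta=(N+1)/p>1$. A continuous scalar path $\lambda$ of finite $p$-variation has the canonical lift $\mathbf X_{s,t}=(\lambda_{s,t}^j/j!)_{j\leq N}$, which is a $p$-rough path. Let $(Z,K)$ solve \eqref{eq:main}. Put $\kappa=-Ke_1$, noting that $-e_1$ is the inner normal of $D$, and introduce the control
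\[
\omega(s,t)=\|\lambda\|^p_{p\text{-var};[s,t]}+K_{s,t}.
\]
We can rewrite \eqref{eq:duhamel} as
\[
Z_{s,t}=(e^{\lambda_{s,t}A}-I)Z_s+\kappa_{s,t}+\int_s^t(e^{\lambda_{u,t}A}-I)\,d\kappa_u .
\]
The integral is $O(\omega(s,t)^{1+1/p})$, and $1+1/p\geq\theta$. Expanding the exponential, we get
\begin{equation}\label{eq:davie}
Z_{s,t}=\sum_{j=1}^N\frac{\lambda_{s,t}^j}{j!}A^jZ_s+\kappa_{s,t}+O\big(\omega(s,t)^\theta\big).
\end{equation}
This is the definition of a solution by local expansion, introduced by Davie \cite{Dav07} and used for reflected equations in \cite{DGHT19}. It also gives the integral formulation. Indeed $\kappa_{s,t}=O(\omega(s,t)^{N/p})$, so \eqref{eq:davie} shows that $AZ$ is controlled by $\mathbf X$ in the sense of Gubinelli \cite{Gub04}, with derivatives $A^2Z,\dots,A^NZ$. Summing \eqref{eq:davie} over partitions of $[0,t]$ with vanishing mesh then yields $Z_t=Z_0+\int_0^tAZ\,d\mathbf X+\kappa_t$.

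Theorem \ref{thm:two} thus contradicts \textbf{(A)}$_{2,1,p}$. For general $d\geq2$ and $m\geq1$, take the domain $D\times\R^{d-2}$, the canonical lift of $X=(\lambda,0,\dots,0)$, and $f(y)\xi=\xi_1\,(y_2,y_1,0,\dots,0)$. Completing $Z^\pm$ and $\kappa^\pm$ with zeros gives two distinct solutions of \eqref{eq:general} with the same starting point. \qed

\subsection{Proof of Theorem \ref{thm:many}}

The additional solutions will use both halves of the boundary. The function $S(a)=2\tanh^{-1}(a)-a$ is an increasing bijection from $[0,1)$ onto $[0,\infty)$, and $S(a)\geq a+\frac23a^3$.

\smallskip\noindent
\emph{Step 1: one crossing.} Let $0<a\leq b<1$ and $\tau=\tanh^{-1}(a)$. Consider an interval on which $\lambda$ is affine and increases by $S(a)+b$, and write $v$ for its increase since the start of the interval. Set
\begin{align*}
Z&=\big(\cosh(v-\tau),\,\sinh(v-\tau)\big)/\cosh\tau, & K&=a^2/2, && 0\leq v\leq2\tau,\\
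Z&=\big(1,\,v-S(a)\big), & K&=(v-S(a))^2/2, && 2\tau\leq v\leq S(a)+b.
\end{align*}
The two formulas agree at $v=2\tau$, and differentiation shows that they define a solution. Along it, $Z$ goes from $(1,-a)$ to $(1,b)$ with $|Z-e_1|\leq2b$, while $K$ goes from $a^2/2$ to $b^2/2$. If instead $\lambda$ decreases by $S(a)+b$, changing the sign of the second coordinate gives a solution going from $(1,a)$ to $(1,-b)$.

\smallskip\noindent
\emph{Step 2: the signal.} Define a decreasing sequence by $r_1=\frac12$ and $S(r_{k+1})=r_k$. For $0<a\leq\frac12$ we have
\[
S(a)^2\geq a^2\big(1+\tfrac43a^2\big)\geq\frac{a^2}{1-a^2}.
\]
Hence $r_{k+1}^{-2}\geq r_k^{-2}+1$, and $r_k\leq k^{-1/2}$. Let $\lambda$ be affine on each $J_k$, with $\lambda_{1/k}=(-1)^kr_k$ and $\lambda_0=0$. It is continuous, and Lemma \ref{lem:pvar} applies with $C=2$.

\smallskip\noindent
\emph{Step 3: the solutions.} Choose any $a_1\in[r_2,r_1]$, and define $(a_k)$ by
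\[
S(a_{k+1})+a_k=r_{k+1}+r_k .
\]
If $a_k\in[r_{k+1},r_k]$, then $r_{k+1}+r_k-a_k$ lies in the same interval, so that $a_{k+1}\in[r_{k+2},r_{k+1}]$. By induction, $0<a_{k+1}\leq a_k\leq r_k$ for all $k$. We may therefore apply Step 1 on each $J_k$ with $(a,b)=(a_{k+1},a_k)$. The pieces join into a solution on $(0,1]$ with
\[
Z_{1/k}=\big(1,(-1)^ka_k\big),\qquad K_{1/k}=a_k^2/2 .
\]
As $t\to0$ we have $(Z_t,K_t)\to(e_1,0)$, and letting $s\to0$ in \eqref{eq:duhamel} gives a solution of \eqref{eq:main}.

Since $Z_1=(1,-a_1)$, different choices of $a_1$ give solutions $Z,Z'$ that differ at time $1$. Finally, let $t>0$. On $[t,1]$ the path $\lambda$ is Lipschitz, and $(Z-Z')\cdot e_1\,(dK-dK')\geq0$. Thus
\[
d|Z-Z'|^2\leq2|Z-Z'|^2\,|d\lambda|,
\]
and by Gronwall's lemma $Z_t=Z'_t$ would force $Z_1=Z'_1$. \qed

\end{document}
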